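\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\GF}[1]{\mathrm{GF}(#1)}
\newcommand{\mc}{\preceq_{\mathrm{mc}}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Linear Network Coding over Rings:\\
Multicast Networks and Maximal Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connelly and Zeger ordered the commutative rings of a fixed size by the
networks that are scalar linearly solvable over them. They showed that each
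maximal ring is the only commutative ring of its size that solves some
network, and asked for which rings this network can be multicast. We prove
that it can be multicast for every maximal commutative ring, and that it can
exclude the non-commutative rings of the same size as well. We also remove
commutativity from their classification. One finite ring is dominated by
another if and only if it has a homomorphism to the other, and the maximal
rings are described by an arithmetic condition. The maximal ring of size $m$
is unique if and only if all exponents in the prime factorization of $m$ lie
in $\{1,2,3,6\}$.

More generally, we determine exactly which collections of finite rings can be
the scalar linear solution alphabets of a multicast network. In particular,
a non-empty set of finite fields occurs if and only if it is cofinite and
closed under field extension. Thus some multicast network is scalar linearly
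solvable over every finite field except $\GF{3}$, which disproves a
conjecture of Sun, Yin, Li, and Long.
\end{abstract}

\section{Introduction}

A solvable multicast network has a scalar linear solution over every large
enough finite field \cite{LYC}. When the alphabet size is prescribed, the
field of that size may fail, or may not exist, and other rings become
candidates. There are two obvious ways to turn linear solutions over some
rings into a linear solution over another: run several solutions in parallel,
or apply a ring homomorphism to the coefficients.

Multicast networks are much more constrained than general networks, so one
might expect further implications to hold for them. Does a binary solution
yield a solution over every field? Which rings are needed by some multicast
network, in the sense that no other ring of the same size will do? What
changes if the rings need not be commutative? This paper answers these
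questions. Our three main results are the following.

\begin{itemize}
\item[(1)] A finite commutative ring is maximal in the sense of \cite{CZ1} if
and only if some \emph{multicast} network is scalar linearly solvable over it
and over no other ring of its size, \emph{commutative or not}.

\item[(2)] Dominance and maximality are characterized for all finite rings,
both for general networks and for multicast networks.

\item[(3)] A non-empty set of finite fields is the set over which some
multicast network is scalar linearly solvable if and only if it omits finitely
many fields and is closed under extension. A corresponding statement holds for
all finite rings, and hence for vector linear codes.
\end{itemize}

\subsection{Network model}

We use the model of \cite{CZ1}. A \emph{network} is a finite directed acyclic
multigraph in which sources generate messages and receivers demand messages.
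Each message and each edge symbol is one element of a finite alphabet $\A$
with $|\A|\ge2$. A code computes every edge symbol and every decoded message
from the inputs of the node concerned, and it is a \emph{solution} if all
demands are met for all values of the messages. If $\A$ is a ring, a code is
\emph{scalar linear} if all its functions have the form
$c_1\xi_1+\dots+c_k\xi_k$ with constants $c_i\in\A$. A \emph{multicast} network
has one source, and all its receivers demand all messages. A scalar linear
solution over the matrix ring $M_n(\GF q)$ exists exactly when an
$n$-dimensional vector linear solution over $\GF q$ does
\cite[Corollary 1.3]{CZ2}.

Rings have an identity $1\ne0$ and are finite unless otherwise indicated. They
are counted up to isomorphism. We write $S\to R$ if there is a homomorphism
from $S$ to $R$ that preserves $1$. The ring $S$ is \emph{dominated} by $R$,
written $S\preceq R$, if each network with a scalar linear solution over $S$
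has one over $R$. We write $S\mc R$ if this holds for multicast networks. A
ring $R$ is \emph{maximal} in a class of rings if $R\preceq S$ implies
$S\preceq R$ for all $S$ in the class. Unless we say otherwise, the class
consists of all rings of size $|R|$. \emph{Multicast-maximal} rings are defined
in the same way using $\mc$.

We use the following standard facts (see \cite{Lam}). The Jacobson radical
$J(R)$ is nilpotent, and $\ol R=R/J(R)$ is semisimple, that is, a product of
simple rings $M_n(\GF q)$. We denote the set of these simple factors by $X(R)$.
An element of a finite ring is a unit if and only if left multiplication by it
is injective, and its inverse is then one of its powers. A product is a unit
only if every factor is.

\subsection{Related work}

Connelly and Zeger \cite{CZ1} proved that the maximal commutative rings are
certain products of fields, and that they are exactly the commutative rings
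that some network distinguishes from all other commutative rings of the same
size. They posed the multicast version as an open problem (after their
Theorem 5.8), having settled it for fields. In \cite{CZ2} they showed that
$S\to R$ implies $S\preceq R$, and asked whether the smallest ring over which a
network is scalar linearly solvable is unique.

Koetter and M\'edard \cite{KM} expressed multicast solvability over a field as
the non-vanishing of a polynomial. Dougherty, Freiling, and Zeger
\cite{DFZ-poly} converted arbitrary systems of polynomial equations into
networks, but those networks are not multicast.

Sun, Yin, Li, and Long \cite{SYLL} found multicast networks that are scalar
linearly solvable over one field but not over a larger one. One of these is
used in \cite{CZ1} to separate $\GF{2^9}\times\GF{2^4}$ from $\GF{2^{13}}$.
Sun, Li, and Li \cite{SLL} obtained infinitely many such pairs of fields,
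including $\GF{2^{2k}}$ and $\GF{2^{2k+1}}$ for all $k\ge2$. Their criterion
requires a non-trivial proper multiplicative subgroup in the smaller field, so
it does not apply when that field has size $2$, $3$, $4$, or $8$. It was
conjectured in \cite{SYLL} that a multicast network with a linear solution over
$\GF2$ has one over every finite field, and a proof is claimed in the preprint
\cite{Ambadi}. Example~\ref{ex:three} below shows that the statement is false.
Vector and scalar linear multicast codes are compared in \cite{EW,SYLYL}, and
non-linear multicast codes are studied in \cite{DFZ-mult}.

Our construction combines two classical ideas. One is the encoding of a formula
by a system of linear equations, as in Valiant's proof of the universality of
the determinant \cite{Valiant}. The other is the product Ramsey theorem
\cite{GRS}. A multicast receiver can only require a map to be injective, so it
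cannot directly require two nodes to use the same coefficients. Over an alphabet
of bounded size, however, Ramsey's theorem provides many nodes that do.

\subsection{Our contributions}

Section~\ref{sec:circuit} constructs the Circuit Networks. We prove (in
Theorem~\ref{thm:poly}) that, over rings of bounded size, a multicast network
can express the condition that a given non-commutative polynomial takes a unit
value.

Section~\ref{sec:compare} compares rings. We show (in Theorem~\ref{thm:dom})
that $S\preceq R$ is equivalent to $S\to R$, and that $S\mc R$ is equivalent to
$S\to\ol R$. We then determine (in Theorem~\ref{thm:sets} and
Corollary~\ref{cor:fields}) the possible sets of solution rings of a multicast
network. The question from \cite{CZ2} is answered negatively in
Example~\ref{ex:vector}.

Section~\ref{sec:variants} considers two changes to the model. We show (in
Theorem~\ref{thm:nonlinear}) that a linear multicast solution over $S$
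guarantees solutions, even non-linear ones, only for the sizes of $S$-modules.
We also show (in Theorem~\ref{thm:klein}) that the characterization of $\mc$
fails if networks are limited to three messages.

Section~\ref{sec:maximal} characterizes the maximal rings (in
Theorem~\ref{thm:maximal}) and the rings that are singled out by a network (in
Theorem~\ref{thm:only}). The open problem of \cite{CZ1} is solved in
Theorem~\ref{thm:comm}, and the sizes with a unique maximal ring are found in
Theorem~\ref{thm:unique}.

\section{The Circuit Networks}\label{sec:circuit}

\subsection{Terms and circuits}

Fix $r\ge1$, and let $\Lambda=\Z\langle x_1,\dots,x_r\rangle$ be the infinite
ring of integer polynomials in non-commuting variables. A \emph{term} is a
formal expression built from $0$, an input variable $z$, and parameters
$y_1,y_2,\dots$, using binary operations $+$ and $-$ and unary operations
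$x_1(\cdot),\dots,x_r(\cdot)$. The \emph{slope} $\sigma(t)\in\Lambda$ of a term
$t$ is defined by
\[
\sigma(z)=1,\quad \sigma(0)=\sigma(y_i)=0,\quad
\sigma(t\pm t')=\sigma(t)\pm\sigma(t'),\quad
\sigma(x_\ell(t))=x_\ell\,\sigma(t).
\]
Every element of $\Lambda$ is the slope of a term. By induction on $t$,
substituting $t'$ for $z$ in $t$ gives a term of slope $\sigma(t)\sigma(t')$.

To treat linear and non-linear codes together, we evaluate terms in the
following structures.

\begin{definition}
An \emph{$r$-loop} is a finite set $L$ with an operation $+$ whose table is a
Latin square, a two-sided identity $0$, and maps $x_1,\dots,x_r:L\to L$ that fix
$0$. Subtraction is defined by $(a-b)+b=a$. A term $t$ is \emph{injective on
$L$} if $z\mapsto t(z;y)$ is injective for every choice $y$ of the parameters.
\end{definition}

For a ring $R$ and $c\in R^r$, let $R_c$ be the $r$-loop $(R,+)$ with
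$x_\ell(a)=c_\ell a$. In $R_c$ we have
\begin{equation}\label{eq:slope}
t(z;0)=\sigma(t)(c)\,z .
\end{equation}

Each term $t$ is computed by a \emph{circuit} whose wires belong to three
classes $U,V,W$. Initially there is an \emph{input wire} of class $U$ carrying
$z$, a wire of class $U$ for each parameter of $t$, and one wire of each class
carrying $0$. Every other wire is \emph{created} by a gate of one of two kinds.
\begin{itemize}
\item An \emph{adder} is a triple $(u,v,w)$ of wires of classes $U,V,W$. Any two
of them exist already, and the third is defined by $u=v+w$.
\item An \emph{$\ell$-gate} is a pair $(u,v)$ of wires of classes $U,V$. The wire
$u$ exists already, and $v=x_\ell(u)$.
\end{itemize}
An adder containing a zero wire copies a value from $U$ to $V$, from $V$ to $U$,
or from $U$ to $W$. Suppose $t'$ and $t''$ are carried by wires of class $U$. To
compute $t'+t''$, copy them to $V$ and $W$ and apply an adder. To compute
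$t'-t''$, copy $t''$ to $W$, create the $V$-wire of an adder, and copy it to $U$.
To compute $x_\ell(t')$, apply an $\ell$-gate and copy the result to $U$. In this
way we fix a circuit for $t$ with an \emph{output wire} of class $U$, which
carries $t(z;y)$ in every $r$-loop.

\subsection{The networks and their solutions}

Let $\T$ be a finite non-empty set of terms and let $M\ge2$. Let $n$ be the
largest number of wires in the circuit of a term in $\T$, and put
\[
h=M^{M^3+rM^2},\qquad N_1=nh,\qquad N_2=nh^{N_1},\qquad N_3=nh^{N_1N_2}.
\]
Each symbol named below is the only input of a relay node of its own. A node
\emph{taps} the symbol if it has an edge from that relay.

\begin{definition}
The \emph{Circuit Network} $\Net(\T,M)$ is the following multicast network.
\begin{itemize}
\item The source has $N_1+N_2+N_3$ messages and equally many out-edges. The
symbols on these edges are the \emph{registers} $u_i$, $v_j$, $w_k$, of classes
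$U,V,W$ respectively, where $i\le N_1$, $j\le N_2$, $k\le N_3$.

\item For each $(i,j,k)$, a node taps $u_i,v_j,w_k$ and emits one symbol
$s_{ijk}$. For each $(i,j)$ and each $\ell\le r$, a node taps $u_i,v_j$ and emits
one symbol $e^\ell_{ij}$.

\item There are three \emph{local receivers} for each $s_{ijk}$. They tap
$s_{ijk}$ and all registers except $u_i$, except $v_j$, and except $w_k$,
respectively. There is one local receiver for each $e^\ell_{ij}$. It taps
$e^\ell_{ij}$ and all registers except $v_j$.

\item A \emph{placement} of $t\in\T$ is an injective class-preserving map from the
wires of its circuit to the registers. It associates a symbol $s_{ijk}$ with each
adder and a symbol $e^\ell_{ij}$ with each $\ell$-gate. For every placement of
every $t\in\T$, a \emph{circuit receiver} taps
\begin{itemize}
\item[(i)] the symbols of all gates,
\item[(ii)] all registers other than those of the input wire and the created
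wires, and
\item[(iii)] the register of the output wire.
\end{itemize}
\end{itemize}
The non-multicast network $\Net'(\T,M)$ differs in two ways. The source is
deleted, and each register is a message generated at its relay. Each circuit
receiver taps only (i) and (ii), and demands only the register of the output wire.
\end{definition}

\begin{lemma}\label{lem:exist}
Let $R$ be a ring of any size and let $c\in R^r$.
\begin{itemize}
\item[(a)] If $\sigma(t)(c)$ is a unit for all $t\in\T$, then $\Net(\T,M)$ is
scalar linearly solvable over $R$.
\item[(b)] If $\sigma(t)(c)=0$ for all $t\in\T$, then $\Net'(\T,M)$ is scalar
linearly solvable over $R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the registers equal the messages, let the relays forward their inputs, and put
\[
s_{ijk}=u_i-v_j-w_k,\qquad e^\ell_{ij}=v_j-c_\ell u_i .
\]
The local receivers can then decode. Consider a circuit receiver for $t$, and let
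$z$ be the register of the input wire. Going through the gates in order, we
express the register of each wire as $\lambda z$ plus a linear combination of the
symbols in (i) and (ii). Here $\lambda$ is the value of the wire in $R_c$ when the
input is $1$ and the parameters are $0$. By \eqref{eq:slope}, the output wire has
$\lambda=\sigma(t)(c)$. This proves (b). In case (a), the receiver uses (iii) to
solve linearly for $z$, and then obtains all the other registers.
\end{proof}

The next lemma is the converse for alphabets of size at most $M$, and is the main
step of the paper.

\begin{lemma}\label{lem:rigid}
\leavevmode
\begin{itemize}
\item[(a)] If $\Net(\T,M)$ has a solution over $\A$ and $|\A|\le M$, then $\A$ can
be made into an $r$-loop on which every $t\in\T$ is injective. If the solution is
scalar linear over a ring $R$, this $r$-loop is $R_c$ for some $c\in R^r$.
\item[(b)] If $\Net'(\T,M)$ is scalar linearly solvable over $R$ and $|R|\le M$,
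then some $c\in R^r$ satisfies $\sigma(t)(c)=0$ for all $t\in\T$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a solution of either network. In $\Net(\T,M)$ the registers determine the
messages and are equal to them in number, so the map from messages to registers
is a bijection. Thus in both networks every assignment of values to the registers
occurs. Regard $s_{ijk}$ as a function $\A^3\to\A$ of $(u_i,v_j,w_k)$, and
$e^\ell_{ij}$ as a function $\A^2\to\A$ of $(u_i,v_j)$. Since the local receivers
decode, $s_{ijk}$ is bijective in each argument and $e^\ell_{ij}$ is bijective in
its second argument.

Color $(i,j,k)$ by the tuple of functions $(s_{ijk},e^1_{ij},\dots,e^r_{ij})$.
There are at most $h$ colors. By the choice of $N_3$, some $n$ values of $k$ give
the same $N_1\times N_2$ array of colors. In that array, some $n$ values of $j$
give the same column. In that column, some $n$ values of $i$ give the same color.
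We have therefore selected $n$ registers of each class among which all the
$s_{ijk}$ are one function $s$, and all the $e^\ell_{ij}$ are one function
$e^\ell$.

Choose an element $0\in\A$, taking the zero of $R$ in the linear case. Call
$(u,v,w)$ \emph{balanced} if $s(u,v,w)=s(0,0,0)$. Any values of two coordinates
extend to exactly one balanced triple. Define permutations $\beta,\gamma$ of $\A$
and an operation $\oplus$ by requiring that
\[
(a,\beta(a),0),\qquad (a,0,\gamma(a)),\qquad (a\oplus b,\beta(a),\gamma(b))
\]
be balanced for all $a,b$. Define $x_\ell:\A\to\A$ by
\[
e^\ell\bigl(a,\beta(x_\ell(a))\bigr)=e^\ell(0,0).
\]
Then $\beta$, $\gamma$, and $x_\ell$ fix $0$, we have $a\oplus0=0\oplus a=a$, and
the table of $\oplus$ is a Latin square. Hence $\A$ is an $r$-loop.

In the linear case, $s=\lambda_1u+\lambda_2v+\lambda_3w$ and
$e^\ell=\rho_\ell u+\tau_\ell v$, where $\lambda_1,\lambda_2,\lambda_3,\tau_\ell$
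are units. So $\beta(a)=-\lambda_2^{-1}\lambda_1a$ and
$\gamma(a)=-\lambda_3^{-1}\lambda_1a$. It follows that $\oplus$ is the addition of
$R$ and that $x_\ell(a)=c_\ell a$, where
$c_\ell=\lambda_1^{-1}\lambda_2\tau_\ell^{-1}\rho_\ell$.

Now place $t\in\T$ among the selected registers. Given values of $z$ and $y$,
evaluate its circuit in the $r$-loop $\A$. If a wire has value $a$, set its
register to $a$, $\beta(a)$, or $\gamma(a)$ according as its class is $U$, $V$, or
$W$. Set the remaining registers to $0$. Then every adder has symbol $s(0,0,0)$
and every $\ell$-gate has symbol $e^\ell(0,0)$. Hence the symbols in (i) and (ii)
do not depend on $z$, while the output register equals $t(z;y)$.

In $\Net(\T,M)$ the receiver must distinguish different values of $z$, so $t$ is
injective. In $\Net'(\T,M)$ it must recover $t(z;y)$ from (i) and (ii). So
$t(z;0)$ does not depend on $z$, and \eqref{eq:slope} gives $\sigma(t)(c)=0$.
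\end{proof}

We say that $f\in\Lambda$ \emph{takes a unit value} on $R$ if $f(c)$ is a unit for
some $c\in R^r$.

\begin{theorem}\label{thm:poly}
For each $f\in\Lambda$ and $M\ge2$, there is a multicast network that is scalar
linearly solvable over every ring on which $f$ takes a unit value, and over no
other ring of size at most $M$.
\end{theorem}

\begin{proof}
Take $\Net(\{t\},M)$ with $\sigma(t)=f$, and apply Lemmas~\ref{lem:exist}(a) and
\ref{lem:rigid}(a) together with \eqref{eq:slope}.
\end{proof}

\begin{example}\label{ex:three}
Let $t=(z+z)+z$, which has slope $3$. The multicast network $\Net(\{t\},3)$ is
scalar linearly solvable over $\GF2$ but not over $\GF3$.
\end{example}

\section{Comparison of finite rings}\label{sec:compare}

\subsection{Dominance and homomorphisms}

\begin{lemma}[{\cite[Lemma 2.6]{CZ1}, \cite[Lemma 1.2, Corollary 1.5]{CZ2}}]
\label{lem:CZ}
If $S\to R$, then $S\preceq R$. A network has a scalar linear solution over a
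finite product of rings exactly when it has one over every factor. A scalar linear
solution over $S$ gives a solution over every finite non-zero $S$-module.
\end{lemma}

For multicast networks the radical plays no role, by the usual lifting of
invertible matrices.

\begin{lemma}\label{lem:lift}
A multicast network is scalar linearly solvable over $R$ if and only if it is so
over $\ol R$, and hence if and only if it is so over every member of $X(R)$.
\end{lemma}

\begin{proof}
Given a solution over $\ol R$, lift its coefficients to $R$ arbitrarily. Each
receiver then outputs the message vector multiplied by a square matrix congruent
to the identity modulo $J(R)$. Since $J(R)$ is nilpotent, this matrix has an
inverse, which the receiver can apply. The rest follows from Lemma~\ref{lem:CZ}.
\end{proof}

The next two lemmas turn the absence of a homomorphism into a polynomial. A
related link between invertibility and homomorphisms modulo the radical appears in
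the work of Klep and Vol\v{c}i\v{c} on matrix pencils \cite{KV}.

\begin{lemma}\label{lem:nil}
Let $\phi$ be a homomorphism from a possibly infinite ring $\Gamma$ to a
semisimple ring $B$. If $I$ is a two-sided ideal of $\Gamma$ and $\phi(I)$ is
nilpotent, then $\Gamma/I\to B$.
\end{lemma}

\begin{proof}
The right ideals $B_0=B$ and $B_{j+1}=\phi(I)B_j$ descend to $0$ and are stable
under left multiplication by $\phi(\Gamma)$. So $\Gamma/I$ acts on
$G=\bigoplus_jB_j/B_{j+1}$ by endomorphisms of right $B$-modules. Since $B$ is
semisimple, $G\cong B$ as a right $B$-module, and its endomorphism ring is
isomorphic to $B$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $S$ be a ring, and let $E$ be a finite set of semisimple rings such that
$S\not\to B$ for all $B\in E$. Then some polynomial takes the value $1$ on $S$ and
takes no unit value on any $B\in E$. Consequently, some multicast network is
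scalar linearly solvable over $S$ but over no ring $R$ with $\ol R\in E$.
\end{lemma}

\begin{proof}
Take one variable $x_a$ for each $a\in S$, so that $r=|S|$. Let $I$ be the kernel
of the surjection $\Lambda\to S$ given by $x_a\mapsto a$. Let $B\in E$ and
$b\in B^r$, and let $C\subseteq B$ be the image of $\Lambda$ under evaluation at
$b$. The image of $I$ is an ideal of $C$. By Lemma~\ref{lem:nil} it is not
nilpotent, so it is not contained in $J(C)$. Hence there is $g_{B,b}\in I$ such
that $1-g_{B,b}(b)$ is not a unit of $C$, and therefore not a unit of $B$. Let
\[
f=\prod_{B\in E}\ \prod_{b\in B^r}(1-g_{B,b}),
\]
with the factors in any order. Then $f=1$ at the point $x_a=a$ of $S^r$, and at
each $b\in B^r$ some factor is a non-unit. The last claim follows from
Theorem~\ref{thm:poly}, with $M\ge|B|$ for all $B\in E$, and Lemma~\ref{lem:lift}.
\end{proof}

\begin{theorem}\label{thm:dom}
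For all finite rings $S$ and $R$:
\begin{itemize}
\item[(a)] $S\preceq R$ if and only if $S\to R$;
\item[(b)] $S\mc R$ if and only if $S\to\ol R$.
\end{itemize}
\end{theorem}

\begin{proof}
Both conditions are sufficient by Lemmas~\ref{lem:CZ} and \ref{lem:lift}.
Necessity in (b) is Lemma~\ref{lem:sep} with $E=\{\ol R\}$. For (a), index the
variables by $S$ and let $\T$ consist of terms with slopes
\[
x_{1_S}-1,\qquad x_a+x_b-x_{a+b},\qquad x_ax_b-x_{ab}\qquad(a,b\in S).
\]
By Lemma~\ref{lem:exist}(b), $\Net'(\T,|R|)$ is scalar linearly solvable over $S$.
If $S\preceq R$, then Lemma~\ref{lem:rigid}(b) gives a common zero $c$ of these
polynomials in $R$, and $a\mapsto c_a$ is a homomorphism.
\end{proof}

\subsection{The solution rings of a multicast network}

Condition (b) of Theorem~\ref{thm:dom} can be made arithmetic. The following
relation extends the partition division of \cite{CZ1} from fields to simple rings.

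\begin{definition}
Let $X$ be a set of simple rings and let $B=M_n(\GF{p^d})$. We say that $X$
\emph{divides} $B$ if $n$ is a sum, with repetitions allowed, of numbers
\[
\frac{n'd'}{\gcd(d,d')}\qquad\text{with } M_{n'}(\GF{p^{d'}})\in X.
\]
For a set $Y$ of simple rings, $X\mid Y$ means that $X$ divides every member of
$Y$.
\end{definition}

In particular, $X$ divides a field exactly when $X$ contains one of its subfields.
We will use the standard isomorphism
\begin{equation}\label{eq:tensor}
M_n(\GF{p^d})\otimes_{\Z}M_{n'}(\GF{p^{d'}})
\cong M_{nn'}\bigl(\GF{p^{\lcm(d,d')}}\bigr)^{\gcd(d,d')},
\end{equation}
and the fact that simple rings of different characteristics have tensor product
$0$.

\begin{lemma}\label{lem:div}
$S\to\ol R$ if and only if $X(S)\mid X(R)$.
\end{lemma}

\begin{proof}
It suffices to treat one factor $B=M_n(K)$ of $\ol R$, where $K=\GF{p^d}$. By
Lemma~\ref{lem:nil}, $S\to B$ if and only if $\ol S\to B$. This holds if and only
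if the $K$-algebra $\ol S\otimes_\Z K$ has a module of dimension $n$. By
\eqref{eq:tensor}, this algebra is semisimple or zero. Its simple modules have
dimensions $n'\lcm(d,d')/d=n'd'/\gcd(d,d')$, where $M_{n'}(\GF{p^{d'}})$ runs over
the members of $X(S)$ of characteristic $p$.
\end{proof}

By Lemma~\ref{lem:lift}, the rings over which a multicast network is scalar
linearly solvable are those with $X(R)\subseteq X$, for some set $X$ of simple
rings. The set $X$ is empty for an unsolvable network. The next theorem determines
all other possibilities.

\begin{theorem}\label{thm:sets}
Let $X$ be a non-empty set of simple rings. The following are equivalent.
\begin{itemize}
\item[(a)] Some multicast network is scalar linearly solvable over exactly those
rings $R$ with $X(R)\subseteq X$.
\item[(b)] $X$ contains all but finitely many simple rings, and contains every
simple ring that it divides.
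\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). The network is solvable, so it is scalar linearly solvable over all
sufficiently large fields \cite{LYC}. Since $\GF{q^n}$ is a subring of
$M_n(\GF q)$, the set $X$ is cofinite. If $X$ divides $B$, then by
Lemma~\ref{lem:div} a finite product of members of $X$ has a homomorphism to $B$.
So $B\in X$ by Lemma~\ref{lem:CZ}.

Assume (b), and let $E$ be the finite set of simple rings outside $X$. Choose
$e\ge1$ such that $b^e$ is idempotent for every element $b$ of every $B\in E$. The
polynomial $g(\xi)=\xi^{2e}-\xi^e$ vanishes identically on each $B\in E$. It takes
a unit value on $M_n(\GF q)$ whenever $q^n>2e$, since it has a non-root in
$\GF{q^n}$. So there is a finite non-empty set $X_0\subseteq X$ such that $g$ takes
a unit value on every member of $X\setminus X_0$.

Let $S$ be the product of the members of $X_0$. By (b) and Lemma~\ref{lem:div},
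$S\not\to B$ for all $B\in E$. Let $f$ be the polynomial given by
Lemma~\ref{lem:sep}, and put
\[
F=\eta f+\zeta\, g(\xi),
\]
where $\xi,\eta,\zeta$ are new variables. Then $F$ takes a unit value on each member
of $X_0$, with $(\eta,\zeta)=(1,0)$, and on each member of $X\setminus X_0$, with
$(\eta,\zeta)=(0,1)$. On $B\in E$ it equals $\eta f$, which is never a unit. Apply
Theorem~\ref{thm:poly} to $F$ with $M\ge|B|$ for all $B\in E$, and then apply
Lemma~\ref{lem:lift}.
\end{proof}

\begin{corollary}\label{cor:fields}
A non-empty set of finite fields is the set of fields over which some multicast
network is scalar linearly solvable if and only if it is cofinite and closed under
finite field extensions.
\end{corollary}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:sets}. Conversely, adjoining all
non-commutative simple rings to such a set of fields gives a set that satisfies
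Theorem~\ref{thm:sets}(b).
\end{proof}

For instance, for each prime $p$ there is a multicast network that is scalar
linearly solvable over every finite field except $\GF p$.

\begin{example}\label{ex:vector}
Let $X$ consist of all simple rings other than the fields of size at most $M$. The
resulting multicast network has a $2$-dimensional vector linear solution over
$\GF2$, but no scalar linear solution over a field of size at most $M$. When
$M=15$, it is scalar linearly solvable over both $\GF{16}$ and $M_2(\GF2)$, and
over no smaller ring. So the smallest solution ring of a network need not be
unique.
\end{example}

\section{Non-linear codes and three-message networks}\label{sec:variants}

\subsection{Non-linear codes}

Let $S$ be a ring. Index the variables of $\Lambda$ by $S$, and let
$\pi:\Lambda\to S$ be given by $x_a\mapsto a$. Call an $r$-loop
\emph{$S$-compatible} if every term $t$ with $\pi(\sigma(t))=1$ is injective on it.
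The next proof uses iteration of unary polynomial maps, a technique familiar from
the theory of finite algebras \cite{HM}.

\begin{lemma}\label{lem:loop}
Every $S$-compatible $r$-loop $L$ has the same size as some $S$-module.
\end{lemma}

\begin{proof}
We use induction on $|L|$, the case $|L|=1$ being trivial. Call a map
$z\mapsto t(z;y)$ on $L$ \emph{flat} if $\pi(\sigma(t))=0$. Write $u\sim v$ if
$g(u)=g(v)$ for every flat map $g$. Slopes multiply under substitution, so
$g(t(z;y))$ is flat whenever $g$ is. Hence every map $z\mapsto t(z;y)$ preserves
$\sim$, and the operations $+$, $-$, $x_a$ are well defined on $L/{\sim}$. A
surjective map on $L$ of this form induces a surjective, hence bijective, map on
the quotient. So $L/{\sim}$ is an $S$-compatible $r$-loop.

Let $D$ be the class of $0$. It is closed under all the operations. The maps
$z\mapsto z+u$ and $z\mapsto z-u$ are inverse bijections between $D$ and the class
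of $u$, so $|L|=|D|\cdot|L/{\sim}|$.

Suppose $|D|=1$. Then every ordered pair of distinct elements is sent by some flat
map to a pair of distinct elements. Iterating until a pair repeats, we find a flat
map $g$ with two distinct fixed points. The map $z\mapsto z-g(z)$ sends both of
them to $0$, contrary to $S$-compatibility. Thus $|D|>1$.

Next we show that $D$ is an $S$-module. The identities to be verified are
\begin{gather*}
(u+v)+w=u+(v+w),\qquad u+v=v+u,\qquad x_a(u+v)=x_a(u)+x_a(v),\\
x_{a+b}(u)=x_a(u)+x_b(u),\qquad x_{ab}(u)=x_a(x_b(u)),\qquad x_{1_S}(u)=u .
\end{gather*}
In each case the difference of the two sides is flat as a function of any one of
$u,v,w$, with the others held fixed. If $u,v,w\in D$, we may therefore replace them
by $0$ one at a time without changing the difference. So the difference is $0$, and
the identity holds on $D$.

By induction, some $S$-module $G$ has size $|L/{\sim}|$, and $D\oplus G$ has size
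$|L|$.
\end{proof}

\begin{theorem}\label{thm:nonlinear}
For each ring $S$ and $M\ge2$, there is a multicast network that is scalar linearly
solvable over $S$ and has the following property. For $2\le m\le M$, it has a
solution, linear or not, over an alphabet of size $m$ if and only if some
$S$-module has size $m$.
\end{theorem}

\begin{proof}
There are finitely many $r$-loops of size at most $M$, up to isomorphism. For each
one that is not $S$-compatible, choose a term $t$ with $\pi(\sigma(t))=1$ that is
not injective on it. Let $\T$ consist of these terms and $z$. By
Lemmas~\ref{lem:exist} and \ref{lem:CZ}, $\Net(\T,M)$ is scalar linearly solvable
over $S$ and solvable over every finite non-zero $S$-module. Conversely, by
Lemma~\ref{lem:rigid}, a solution over an alphabet of size $m\le M$ gives an
$r$-loop of size $m$ on which all terms of $\T$ are injective. This $r$-loop must
be $S$-compatible, and Lemma~\ref{lem:loop} applies.
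\end{proof}

With $S=\GF2$, we obtain a multicast network whose solvable alphabet sizes up to
$M$ are exactly the powers of $2$.

\subsection{Three messages}

The Circuit Networks have very many messages, whereas some of the examples in
\cite{SYLL} have only three. The following theorem shows that
Theorem~\ref{thm:dom}(b) cannot be strengthened to three-message networks. The
proof uses the lattice associated with Klein's quartic (see \cite{Elkies}).

\begin{theorem}\label{thm:klein}
A multicast network with three messages that is scalar linearly solvable over
$\GF2$ is also scalar linearly solvable over $\GF{11}$.
\end{theorem}

\begin{proof}
Let $\alpha=(-1+\sqrt{-7})/2$. Then $\alpha\bar\alpha=2$ and $\bar\alpha\equiv1$
modulo $\alpha$ in the principal ideal domain $\Z[\alpha]$. Let $\Delta$ consist of
the $42$ vectors obtained from
\[
(2,0,0),\qquad(\alpha,\alpha,0),\qquad(1,1,\bar\alpha)
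\]
by permutations and sign changes of the coordinates, and put
$\langle a,b\rangle=\frac12\sum a_i\bar b_i$. The unitary reflection
$a\mapsto a-\langle a,b\rangle b$ with $b=(1,1,\bar\alpha)$ preserves $\Delta$, as
one checks directly. It sends $(2,0,0)$ to $(1,-1,-\bar\alpha)$ and $(0,0,2)$ to
$(-\alpha,-\alpha,0)$. So the unitary symmetries of $\Delta$ act transitively on
it. In particular, $\langle a,b\rangle\in\Z[\alpha]$ and $\langle a,a\rangle=2$ for
all $a,b\in\Delta$. Let $P$ be the $\Z[\alpha]$-span of $\Delta$, and let
$\kappa:P\to P/\alpha P\cong\GF2^3$ be the quotient map.

We claim that for $a,b\in\Delta\cup\{0\}$, some $\Z[\alpha,\frac12]$-linear
combination $c$ of $a$ and $b$ lies in $\Delta\cup\{0\}$ and satisfies
$\kappa(c)=\kappa(a)+\kappa(b)$. This is clear if $a$ or $b$ is zero, or if
$\kappa(a)=\kappa(b)$. Otherwise we may assume $a=(2,0,0)$. Note that
$a+(0,\alpha,\alpha)=\alpha(\bar\alpha,1,1)\in\alpha P$. So, up to the sign of $b$
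and signed permutations of the last two coordinates, four cases remain:
\[
\begin{array}{c|cccc}
b&(0,2,0)&(\alpha,\alpha,0)&(1,1,\bar\alpha)&(\bar\alpha,1,1)\\ \hline
c&(a+b)/\bar\alpha&a-\bar\alpha b&b-a&b-\bar\alpha a
\end{array}
\]
This proves the claim.

Suppose three vectors of $\Delta$ have independent images under $\kappa$. Then they
are linearly independent, so by Hadamard's inequality their Gram determinant is an
integer between $1$ and $8$. Their determinant $\delta$ thus satisfies
$\delta\bar\delta\in\{8,16,\dots,64\}$, and none of these numbers is divisible by
$11$. Hence the vectors remain independent under the homomorphism
$\Z[\alpha,\frac12]\to\GF{11}$ given by $\alpha\mapsto4$.

Now take a binary linear solution. Assign to the messages three vectors of $\Delta$
whose images form a basis of $P/\alpha P$, and use this basis to regard the coding
vector of each edge as an element of $P/\alpha P$. Going through the edges in
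topological order and applying the claim repeatedly, we lift each coding vector to
an element of $\Delta\cup\{0\}$ that is a $\Z[\alpha,\frac12]$-linear combination of
the lifts at the inputs of its node. Reducing the coefficients gives a linear code
over $\GF{11}$. In this code every receiver has three independent inputs, so it is a
solution.
\end{proof}

We do not know whether some larger fixed number of messages suffices for
Theorem~\ref{thm:dom}(b).

\section{Characterizing maximal rings}\label{sec:maximal}

\subsection{Matrix partitions}

For simple rings $A=M_n(\GF{p^d})$ and $B=M_{n'}(\GF{p^{d'}})$ of the same
characteristic, let
\[
\nu(A,B)=p^{\,nn'\lcm(d,d')}.
\]
Since $B$ is isomorphic to its opposite ring, \eqref{eq:tensor} shows that simple
$(A,B)$-bimodules exist and all have size $\nu(A,B)$. Note that $\nu(A,A)=|A|$.

\begin{definition}
A \emph{matrix partition} of $m\ge2$ is a pair $(X,\mu)$. Here $X$ is a finite set
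of simple rings, and $\mu$ assigns a non-negative integer to each ordered pair of
members of $X$ of equal characteristic, such that
\[
\mu(A,A)\ge1\ \text{ for all }A\in X,\qquad m=\prod_{(A,B)}\nu(A,B)^{\mu(A,B)} .
\]
The set $X$ is then called \emph{$m$-admissible}. It is \emph{maximal} if $X\mid Y$
implies $Y\mid X$ for every $m$-admissible set $Y$.
\end{definition}

Given $(X,\mu)$, let $P=\prod_{A\in X}A$. Let $Q$ be the $P$-bimodule formed as the
direct sum of $\mu(A,A)-1$ copies of each $A\in X$ and, for $A\ne B$, of $\mu(A,B)$
copies of a fixed simple $(A,B)$-bimodule. Define the ring
\[
R_{X,\mu}=P\oplus Q,\qquad (a,u)(b,v)=(ab,\,av+ub).
\]
It has size $m$, square-free characteristic, and radical $Q$, and
$X(R_{X,\mu})=X$. Its isomorphism type also determines $\mu$, which can be read
from the sizes of the components $1_AQ1_B$. Since $P$ is a subring,
Lemma~\ref{lem:div} gives
\begin{equation}\label{eq:model}
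X(S)\mid X\quad\Longrightarrow\quad S\to R_{X,\mu}.
\end{equation}

\begin{lemma}\label{lem:adm}
A set $X$ is $m$-admissible if and only if $X=X(R)$ for some ring $R$ of size $m$.
\end{lemma}

\begin{proof}
The rings $R_{X,\mu}$ give one direction. For the other, take a composition series
of $R$ as a bimodule over itself, passing through $J(R)$. Each composition factor
is annihilated by $J(R)$ on both sides. So it is a simple $(A,B)$-bimodule for some
$A,B\in X(R)$ of equal characteristic. Every $A\in X(R)$ itself occurs as a factor.
Counting the factors of each type gives $\mu$.
\end{proof}

\subsection{Maximal rings}

The following theorem removes commutativity from \cite[Theorem 5.5]{CZ1}.

\begin{theorem}\label{thm:maximal}
Let $R$ be a ring of size $m$.
\begin{itemize}
\item[(a)] $R$ is multicast-maximal if and only if $X(R)$ is a maximal
$m$-admissible set.
\item[(b)] $R$ is maximal if and only if $X(R)$ is a maximal $m$-admissible set and
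the characteristic of $R$ is square-free.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:dom}(b) and Lemmas~\ref{lem:div} and
\ref{lem:adm}.

Let $R$ be maximal, and let $(Y,\mu)$ be any matrix partition of $m$ with
$X(R)\mid Y$. At least one exists, by Lemma~\ref{lem:adm}. Then $R\to R_{Y,\mu}$ by
\eqref{eq:model}, so maximality and Theorem~\ref{thm:dom}(a) give $R_{Y,\mu}\to R$.
Hence the characteristic of $R$ is square-free, and $Y\mid X(R)$.

Conversely, suppose the two conditions hold. Then $R$ is a product of algebras over
prime fields. Wedderburn's principal theorem \cite[Section 11.6]{Pierce} states that
a finite-dimensional algebra over a perfect field has a subalgebra complementary to
its radical. So $\ol R\to R$. If $|S|=m$ and $R\preceq S$, then $X(R)\mid X(S)$, and
therefore $X(S)\mid X(R)$. Thus $S\to\ol R\to R$, and $S\preceq R$.
\end{proof}

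The next theorem shows that multicast networks single out the same rings as general
networks do.

\begin{theorem}\label{thm:only}
For a ring $R$ of size $m$, the following are equivalent.
\begin{itemize}
\item[(a)] Some network is scalar linearly solvable over $R$ and over no other ring
of size $m$.
\item[(b)] Some multicast network has this property.
\item[(c)] $R\cong\prod_{A\in X(R)}A$, and exactly one matrix partition $(Y,\mu)$ of
$m$ satisfies $X(R)\mid Y$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a), and let $X=X(R)$. By \eqref{eq:model},
$R_{Y,\mu}\cong R$ for every matrix partition $(Y,\mu)$ of $m$ with $X\mid Y$. So
there is exactly one such matrix partition, and it has $Y=X$. If $\mu(A,B)>0$ for
some $A\ne B$, moving one unit from $\mu(A,B)$ to $\mu(B,A)$ gives a second one.
Hence $\prod_{A\in X}A^{\mu(A,A)}$ has size $m$. Suppose that $k=\mu(A,A)\ge2$ for
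some $A=M_n(\GF q)$. Replacing $A^k$ in this product by $M_n(\GF{q^k})$ gives a ring
$S$ of size $m$ with $R\to S$ and $A\notin X(S)$, contrary to (a). So
$R\cong R_{X,\mu}=\prod_{A\in X}A$, which proves (c).

Assume (c). If $|S|=m$ and $R\to\ol S$, then $X(S)=X(R)$ by Lemmas~\ref{lem:div} and
\ref{lem:adm}. So $R$ is a quotient of $S$, and $S\cong R$. Now (b) follows by
applying Lemma~\ref{lem:sep} to the ring $R$ and the finite set
$E=\{\ol S:|S|=m,\ S\not\cong R\}$.
\end{proof}

We can now solve the open problem of \cite{CZ1}.

\begin{theorem}\label{thm:comm}
For a commutative ring $R$ of size $m$, the following are equivalent.
\begin{itemize}
\item[(a)] $R$ is maximal among the commutative rings of size $m$.
\item[(b)] Some multicast network is scalar linearly solvable over $R$ and over no
other commutative ring of size $m$.
\item[(c)] Some multicast network is scalar linearly solvable over $R$ and over no
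other ring of size $m$.
\item[(d)] $R$ is a product of fields, and for each prime $p\mid m$ its factors
$\GF{p^{a_1}},\dots,\GF{p^{a_s}}$ of characteristic $p$ have the following property:
the only solution of
\[
c_1a_1+\dots+c_sa_s=a_1+\dots+a_s
\]
in non-negative integers is $c_1=\dots=c_s=1$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a).

Assume (a). By \cite[Theorem 5.5 and Corollary 5.7]{CZ1}, $R$ is a product of fields,
and no other commutative ring of size $m$ dominates it. The exponents $a_i$ are
distinct, since two factors $\GF{p^a}$ could otherwise be replaced by $\GF{p^{2a}}$.
Given a solution $(c_i)$, replace the factors of characteristic $p$ by
$\prod_i\GF{p^{a_i}}^{c_i}$. The new ring has size $m$ and receives a homomorphism
from $R$, so it is isomorphic to $R$. Thus every $c_i$ equals $1$, which proves (d).

Assume (d). As in the previous proof, it suffices by Lemma~\ref{lem:sep} to show that
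$|S|=m$ and $R\to\ol S$ imply $S\cong R$. Let $G$ be the direct sum of the
composition factors of $S$ as a left module over itself. Then $G$ is an
$\ol S$-module of size $m$, and hence an $R$-module of size $m$. By (d), each simple
$R$-module occurs in $G$ exactly once. So no simple $S$-module occurs twice among the
composition factors of $S$.

Write $\ol S=\prod_jM_{n_j}(K_j)$. The simple $S$-modules are the modules
$K_j^{n_j}$, and the $j$th one already occurs $n_j$ times in $\ol S$. Hence every
$n_j$ equals $1$ and $J(S)=0$, so $S=\prod_jK_j$. Each homomorphism $R\to K_j$ factors
through a single field factor of $R$, over which $K_j$ is then a vector space. Since
each simple $R$-module occurs exactly once in $S$, these vector spaces have dimension
$1$ and each factor of $R$ is used once. Thus $S\cong R$.
\end{proof}

In particular, a maximal commutative ring remains maximal among all rings of its size.
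The following theorem determines when it is the only maximal ring. For commutative
rings the corresponding set of exponents is $\{1,2,3,4,6\}$ \cite[Theorem 5.9]{CZ1}.

\begin{theorem}\label{thm:unique}
Let $m=p_1^{k_1}\cdots p_t^{k_t}$ be the prime factorization of $m\ge2$. There is a
unique maximal ring of size $m$ if and only if every $k_i$ lies in $\{1,2,3,6\}$. The
same holds for multicast-maximal rings.
\end{theorem}

\begin{proof}
Let $F=\prod_i\GF{p_i^{k_i}}$. By Theorem~\ref{thm:comm}, no other ring of size $m$
lies above $F$ in either order. Every ring of size $m$ lies below a maximal one, and
$\ol F=F$. So in either order, $F$ is the only maximal ring if and only if $S\to F$ for
every ring $S$ of size $m$. A finite ring is a product of rings whose sizes are powers
of distinct primes, so we may assume $m=p^k$. By Lemmas~\ref{lem:div} and
\ref{lem:adm}, the question is whether every $p^k$-admissible set contains a subfield
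of $\GF{p^k}$.

Consider the simple rings of characteristic $p$ and size at most $p^k$ that are not
subfields of $\GF{p^k}$. For $k\le2$ there are none. For $k=3$ there is only
$\GF{p^2}$. For $k=6$ they are $\GF{p^4}$, $\GF{p^5}$, and $M_2(\GF p)$. In these
cases, the sizes of two such rings have product greater than $p^k$, and $p^k$ is not a
power of the size of any one of them. So they form no admissible set.

For every other $k$ there is a ring of size $p^k$ with no homomorphism to $\GF{p^k}$.
Take $M_2(\GF p)$ for $k=4$, take $\GF{p^2}\times\GF{p^{k-2}}$ for odd $k\ge5$, and
take $\GF{p^{k/2-1}}\times\GF{p^{k/2+1}}$ for even $k\ge8$.
\end{proof}

\begin{example}
The equation $3c_1+2c_2=5$ forces $c_1=c_2=1$. So for each prime $p$, some multicast
network is scalar linearly solvable over $\GF{p^3}\times\GF{p^2}$ and over no other
ring of size $p^5$. In particular, the separation of $\GF8\times\GF4$ from $\GF{32}$
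found in \cite{CZ1} already occurs for multicast networks.
\end{example}

The last example shows that a non-commutative maximal ring need not be semisimple, and
need not be singled out by any network.

\begin{example}
Let $m=p^{19}$, $A=M_2(\GF p)$, $B=M_3(\GF p)$, and $X=\{A,B\}$. This set is
$m$-admissible because $19=4+9+6$. Suppose $(Y,\mu)$ is a matrix partition of $m$ with
$X\mid Y$. Then $Y$ contains no field, so the only possible pair with $\log_p\nu$ odd
is $(B,B)$. Hence $B\in Y$ and $\mu(B,B)=1$. The remaining exponent $10$ must be a sum
of the available exponents $4$, $6$, and $8$, so it is $4+6$. Therefore $Y=X$, and $X$
is maximal.

There are two choices of $\mu$. They give the rings of block upper triangular
$5\times5$ matrices over $\GF p$ with diagonal block sizes $(2,3)$ and $(3,2)$. These
rings are maximal and non-isomorphic, and each dominates the other. Since $19$ is not a
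sum of $4$'s and $9$'s, neither has a homomorphism to a semisimple ring of size
$p^{19}$. By Lemma~\ref{lem:sep}, some multicast network is scalar linearly solvable
over both of them, but over no semisimple ring of that size.
\end{example}

\end{document}
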